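\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\argmax}{\operatornamewithlimits{argmax}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\I}{\mathcal{I}}

\title{A Short Proof of the Axiomatic Characterisation\\ of the Wallace-Freeman Estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of Brand's axiomatisation of error intolerant estimation
states that three invariance axioms on a smooth loss function force the
resulting estimator to be that of Wallace and Freeman. We give a short,
self-contained proof. The loss between a histogram and the uniform density is a
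symmetric function of the bar heights. One Taylor estimate shows it to be a
symmetric quadratic form up to a cubic error, and this inequality extends to
all densities by continuity. No quantile functions, limiting rearrangements,
functional derivatives or uniqueness theorems for the Fisher metric are used.

The original argument tacitly differentiates under the integral sign. We prove
the theorem under that convention, of which we need only the usual expansion of
the Hellinger distance. We also show that without any such convention the
theorem remains true, but only because no loss function meets its hypotheses.
\end{abstract}

\section{Introduction}\label{S:introduction}

A point estimate should not depend on the coordinates in which a problem happens
to be written. The mode of the posterior density fails this test. The estimator
of \citet{WF1987} (WF) passes it, by dividing that density by the square root
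of the determinant of the Fisher information. WF arose as an approximation in
minimum message length inference. \citet{Jermyn2005} derived it exactly, as the
posterior mode relative to the volume of the Fisher metric, relying on
information geometry for the choice of that metric.

\citet{Brand2024}, building on \citet{Brand2018}, derived it from axioms. He
associates with each loss function an Error Intolerance Candidates (EIC)
estimator, and his main theorem (Theorem~3.1 there) states that on continuous
problems every suitably invariant loss gives WF. His proof introduces the
quantile function of the likelihood ratio and establishes its continuity in
measure. It then shows that the loss depends on this function alone, by
rearranging a sequence of approximating problems, each built from $2^M$
densities, and proving that the rearranged problems converge. Finally, it
expands the loss in first and second functional derivatives. We know of no
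other proof.

The closest related results are the uniqueness theorems for the Fisher metric,
on finite spaces \citep{Cencov1982,Campbell1986}, on general spaces
\citep{AJLS2015}, on closed manifolds \citep{BBM2016} and on exponential
families \citep{Dowty2018}. These start from a metric, whereas here most of the
difficulty lies in showing that the loss defines a continuous quadratic form on
scores at all. Convergence of losses does not imply convergence of their
Hessians, and for a one-dimensional parameter even bilinearity is in question.

Our approach is to prove an \emph{inequality} for the loss itself. The
inequality is proved for histograms, where symmetry is a matter of permuting
finitely many numbers. Unlike an identity between derivatives, it then survives
passage to the limit.

Several ingredients are borrowed. The first paragraph of the proof of
Lemma~\ref{L:D} and the stacking of boxes in Lemma~\ref{L:transfer} follow
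Lemmas~3.2 and~3.4 of \citet{Brand2024}. Permuting and subdividing equally
likely cells is the method of \citet{Cencov1982}, and \citet{AJLS2015} also
reach general densities through step functions. Joining line segments into a
single curve is the technique of \citet{Boman1967}; see also \citet{KM1997}.
All of these steps are proved below.

\subsection{Notation, assumptions and basic definitions}

Apart from Definition~\ref{D:regular}, the setting is that of
\citet{Brand2024}.

\subsubsection{Estimation problems}

A continuous \emph{estimation problem} $(\boldsymbol{x},\boldsymbol{\theta})$
consists of a positive prior density on $\Theta\subseteq\R^M$ and data
densities $f_\theta$, all positive on the same set $X\subseteq\R^N$ and defining
distinct distributions. Its \emph{type} is given by $M$ and $N$. We fix these,
arbitrarily, for the whole paper. The problem is \emph{elementary} if the
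posterior $f(\theta|x)$ is $C^3$ in $\theta$ for each $x$, and the joint density
is piecewise continuous in $x$ for each $\theta$. Derivatives are taken in open
neighbourhoods, so we regard $\Theta$ as open.\footnote{Nothing changes if
$\Theta$ is, say, a closed box. The proof of \eqref{Eq:expansion} applies to all
increments that stay in $\Theta$, and these determine the Hessian.}
We write $\theta(j)$ and $x(j)$ for coordinates, $e_1$ for the first basis
vector of $\R^M$, and
$\I_\theta=\E_{f_\theta}[(\nabla_\theta\log f_\theta)(\nabla_\theta\log f_\theta)^T]$
for the Fisher information.

\subsubsection{Loss functions}

A \emph{loss function} $L$ assigns to each problem a function
$L(\theta_1,\theta_2)\ge0$ that vanishes exactly when $\theta_1=\theta_2$. Let
$H_L^\theta$ be the Hessian of $L(\cdot,\theta)$ at $\theta$. We call $L$
\begin{itemize}
\item \emph{smooth} if it is $C^3$ in $\theta_1$ on every elementary problem;
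\item \emph{sensitive} if $H_L^\theta\ne0$ at some point of some elementary
problem of our type;
\item \emph{problem continuous} if its values converge whenever elementary
problems with a common prior converge to an elementary problem, in the sense
that each $f_\theta$ converges in measure.
\end{itemize}
For probability densities this convergence is equivalent to convergence in
$L^1$, by Scheff\'e's lemma.

\subsubsection{Point estimators}

The two estimators to be compared are
\[
\hat\theta^L_{\mathrm{EIC}}(x)=\argmax_{\theta\in\Theta}
\frac{f(\theta|x)}{\sqrt{\det H_L^\theta}},
\qquad
\hat\theta_{\mathrm{WF}}(x)=\argmax_{\theta\in\Theta}
\frac{f(\theta|x)}{\sqrt{\det\I_\theta}}.
\]
Such an estimator is \emph{well-defined} if its set of maximisers is finite and
nonempty for every $x$.

\subsubsection{Differentiation under the integral sign}\label{SS:readings}

The definition of an elementary problem has no integrability condition, yet
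\citet{Brand2024} differentiates under the integral sign on all such problems
(in his Lemma~3.5 and Theorem~4.3). We therefore make the following
distinction.

\begin{definition}\label{D:regular}
An elementary problem is \emph{regular} if $f_\theta(x)$ is differentiable in
$\theta$ and, at every $\theta$, the matrix $\I_\theta$ is finite and
\begin{equation}\label{Eq:regular}
\int\bigl(\sqrt{f_{\theta+v}}-\sqrt{f_\theta}\bigr)^2
=\tfrac14v^T\I_\theta v+o(|v|^2).
\end{equation}
It is \emph{dominated} if $f_\theta(x)$ is $C^3$ in $\theta$ and, for each fixed
$\theta'$, the $\theta$-derivatives of orders $0$ to $3$ of $f_\theta$ and of
$\sqrt{f_\theta f_{\theta'}}$ are bounded, locally uniformly in $\theta$, by an
integrable function of $x$.
\end{definition}

Dominated problems are regular: the left side of \eqref{Eq:regular} is
$2-2\int\sqrt{f_{\theta+v}f_\theta}$, which can then be differentiated under the
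integral sign. More generally, it suffices that $f_\theta(x)$ be $C^1$ in
$\theta$ and $\I_\theta$ be finite and continuous
\citep[Lemma~7.6]{vdV1998}. Both properties are preserved by smooth changes of
parameter.

The word ``elementary'' thus has two readings. In the \emph{working reading},
differentiation under the integral sign is understood to be legitimate. All we
take this to mean is that elementary problems are regular and include the
dominated ones. (Brand asserts \eqref{Eq:regular} for all elementary problems in
proving his Theorem~4.3.) In the \emph{literal reading}, nothing is assumed
beyond the pointwise conditions. We prove the theorem in both.

We pass limits through integrals using the following form of dominated
convergence \citep{Pratt1960}, which is Fatou's lemma applied to
$\psi_k\pm\phi_k$:
\begin{equation}\label{Eq:Pratt}
\begin{gathered}
\text{if $|\phi_k|\le\psi_k$, $\phi_k\to\phi$ and $\psi_k\to\psi$ a.e., and
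$\textstyle\int\psi_k\to\int\psi<\infty$,}\\
\text{then $\textstyle\int\phi_k\to\int\phi$.}
\end{gathered}
\end{equation}

\subsection{The plan, and an overview of the results}

Section~\ref{S:main} states the theorem and proves it in the working reading.
We express the loss as a function of two densities, expand it on histograms,
and extend the expansion to all densities. Section~\ref{S:feasibility} shows
that the hypotheses used in this proof can be met, and disposes of the literal
reading. Section~\ref{S:conclusion} concludes.

\section{EIC estimation over invariant loss}\label{S:main}

\subsection{Axioms on loss}

Brand's three axioms are as follows. Each is required whenever the problems it
mentions are elementary.

\begin{description}
\item[Invariance to Representation of Parameter Space (IRP).]
Replacing $\boldsymbol{\theta}$, $\theta_1$ and $\theta_2$ by their images under
a diffeomorphism of $\R^M$ preserves $L(\theta_1,\theta_2)$.
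\item[Invariance to Representation of Observation Space (IRO).]
Replacing $\boldsymbol{x}$ by its image under a piecewise-diffeomorphic
bijection of $\R^N$ preserves $L(\theta_1,\theta_2)$.
\item[Invariance to Irrelevant Alternatives (IIA).]
Two problems whose prior densities and data distributions agree at $\theta_1$
and at $\theta_2$ have the same $L(\theta_1,\theta_2)$.
\end{description}

\begin{theorem}[{\citealp[Theorem~3.1]{Brand2024}}]\label{T:main}
Let $L$ be a smooth, sensitive, problem continuous loss function satisfying
IRP, IRO and IIA. Then $\hat\theta^L_{\mathrm{EIC}}=\hat\theta_{\mathrm{WF}}$ on
every elementary continuous problem on which $\hat\theta_{\mathrm{WF}}$ is
well-defined.
\end{theorem}

We derive it from the following statement, which asks for less smoothness.

\begin{theorem}\label{T:expansion}
Let $L$ be a problem continuous loss function that satisfies IRP, IRO and IIA
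and is $C^3$ in $\theta_1$ on dominated problems. There is a constant
$\gamma\ge0$ such that, at every $\theta$ of every regular elementary problem,
\begin{equation}\label{Eq:expansion}
L(\theta+v,\theta)=\tfrac{\gamma}{2}\,v^T\I_\theta v+o(|v|^2).
\end{equation}
\end{theorem}

In the lemmas below, $L$ is as in Theorem~\ref{T:expansion}.

\subsection{The loss between two densities}

By a \emph{pair} $(p,q)$ we mean two piecewise continuous densities on $\R^N$
that are positive on the same set and define different distributions.

\begin{lemma}\label{L:D}
There is a positive function $D$ on pairs such that
$L(\theta_1,\theta_2)=D(f_{\theta_1},f_{\theta_2})$ for $\theta_1\ne\theta_2$ in
every elementary problem. It is continuous in $L^1\times L^1$, and invariant
under piecewise-affine bijections of $\R^N$.
\end{lemma}

\begin{proof}
Suppose a pair occurs in two problems. By IRP with affine maps, we may assume
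that it occurs at $(0,e_1)$ in both. In one problem, apply to $\theta(1)$ a
$C^\infty$ diffeomorphism of $\R$ fixing $0$ and $1$, with slopes there chosen
to make the two priors agree at $0$ and at $e_1$. By IRP and IIA, the two losses
are equal.

Every pair $(p,q)$ does occur in a problem. Let $h(x)=(z,z^2,\dots,z^M)$ with
$z=\arctan x(1)$. Put a uniform prior on the union of the open balls of radius
$\epsilon$ about $0$ and $e_1$, with $f_\theta\propto p\,e^{\theta\cdot h}$ on
the first and $f_\theta\propto q\,e^{(\theta-e_1)\cdot h}$ on the second. The
distributions are distinct within each ball, since a nonconstant polynomial in
$z$ has null level sets. Since $h$ is bounded, they are also distinct across the
balls for small $\epsilon$, the problem is dominated, and each $f_\theta$
depends $L^1$-continuously on $(p,q)$. One $\epsilon$ serves all nearby pairs,
so problem continuity makes $D$ continuous. Its invariance is IRO.
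\end{proof}

We also set $D(p,p)=0$.

\subsection{The loss on histograms}

Let $V_n$ be the space of functions on $(0,1]$ that are constant on each cell
$(\frac{i-1}n,\frac in]$ and zero on the last cell. As $V_m,V_n\subseteq V_{mn}$,
the union $V$ of these spaces is a vector space. Give it the $L^3$ norm
$\|\cdot\|$, and let $U=\{u\in V:u>-1\}$.

Fix a $C^\infty$ function $g$ on $\R$ that is zero on $(-\infty,-1]$, strictly
increasing on $[-1,\infty)$, and equal to $(1+u)^{3/2}$ for $u\ge-\frac12$. For
$u\in U$ define a density $p_u$ on $(0,1]^N$, and its loss, by
\[
p_u(x)\propto g\bigl(u(x(1))\bigr)^2,\qquad \Phi(u)=D(p_u,p_0).
\]
Thus $p_0$ is uniform, and $1+u$ is essentially the cube root of $p_u$. The map
$u\mapsto p_u$ is injective, because the last cell reveals the normalising
constant. By Lemma~\ref{L:D}, $\Phi$ on $U\cap V_n$ is invariant under
permutations of the first $n-1$ cells.

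We first translate the smoothness of $L$ into a property of $\Phi$.

\begin{lemma}\label{L:curve}
Let $(u_\tau)_{|\tau|<1}$ be a curve in $V$. Suppose that for each $y$ the value
$u_\tau(y)$ is $C^3$ in $\tau$, with derivatives of orders $0$ to $3$ bounded by
$W(y)<\infty$, where $W\in L^3$. Suppose also that the curve maps a compact set
$Z$ injectively into $U$, and that $u_{\tau_0}=0$ for some $\tau_0\in Z$. Then
$\Phi(u_\tau)$ agrees on $Z$ with a $C^3$ function on $(-1,1)$.
\end{lemma}

\begin{proof}
We embed the curve in a dominated problem. Choose a $C^\infty$ function
$\omega\ge0$ on $\R$ with zero set $Z$. Take the uniform prior on $(-1,1)^M$,
write $\tau=\theta(1)$ and $y=x(1)$, and let $f_\theta\propto\xi_\theta^2$ on
$(0,1]^N$, where
\[
\xi_\theta(x)=\bigl(g(u_\tau(y))+\omega(\tau)\bigr)
\exp\Bigl(\omega(\tau)(y+\tau y^2)+\sum_{j=2}^M\theta(j)y^{j+1}\Bigr)>0.
\]
The exponential factor keeps the distributions distinct. Indeed, the
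$y$-derivative of $\log f_\theta$ between its jumps determines the polynomial in
the exponent, and hence $\theta(2),\dots,\theta(M)$, $\omega(\tau)$ and
$\tau\omega(\tau)$. This gives $\tau$ when $\tau\notin Z$. When $\tau\in Z$,
removing the exponential factor gives $p_{u_\tau}$, which determines $\tau$.

For $j\le3$, the $j$th derivatives of $g$ and $g^2$ are $O((1+|u|)^{3-j})$. By
the chain rule, the $\theta$-derivatives of $\xi_\theta$ and $\xi_\theta^2$ of
orders $0$ to $3$ are therefore $O((1+W)^3)$, an integrable bound. So the
normalising constant is $C^3$ and, each $f_{\theta'}$ being bounded, the problem
is dominated. The required function is $L(\tau e_1,\tau_0e_1)$.
\end{proof}

The next lemma gives a bound that does not depend on the number of cells.

\begin{lemma}\label{L:third}
For $a\in U$ and $b\in V$, the function $\sigma\mapsto\Phi(a+\sigma b)$ is $C^3$
near $0$. There are $C,\delta>0$ such that its third derivative at $0$ satisfies
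\[
|\partial_b^3\Phi(a)|\le C\|b\|^3\qquad\text{whenever }\|a\|<\delta.
\]
\end{lemma}

\begin{proof}
Fix a $C^\infty$ function $\rho$, supported in $(-\frac14,\frac14)$ and equal to
$1$ near $0$. Consider curves
\begin{equation}\label{Eq:glue}
u_\tau=\sum_{k\ge1}\rho(2^k\tau-1)\bigl(a_k+(\tau-2^{-k})b_k\bigr),
\qquad a_k\in U,\ b_k\in V.
\end{equation}
The terms have disjoint supports in $\tau$, and $u_0=0$. On a short enough closed
interval $J_k$ centred at $2^{-k}$ we have $u_\tau=a_k+(\tau-2^{-k})b_k\in U$.

For the first claim, assume $b\ne0$ and keep only the term $k=1$, with $a_1=a$
and $b_1=b$. Apply Lemma~\ref{L:curve} with $Z=J_1\cup\{0\}$, or with $Z=J_1$ if
$a=0$.

If the second claim fails then, rescaling $b$, we can successively choose $a_k$
and $b_k$ with
\[
\|a_k\|\le\|b_k\|=32^{-k},\qquad 0<\|a_{k+1}\|<\tfrac14\|a_k\|,\qquad
|\partial_{b_k}^3\Phi(a_k)|>k.
\]
(If $a_k=0$, move it slightly along $b_k$.) By permuting the cells of a common
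grid for $a_k$ and $b_k$, we may assume that $|a_k|+|b_k|$ is nonincreasing. Then
$W=\sum_k8^k(|a_k|+|b_k|)$ is nonincreasing and in $L^3$, so it is finite
everywhere on $(0,1]$.

The $\tau$-derivatives of orders $0$ to $3$ of the $k$th term of \eqref{Eq:glue}
are $O(8^k(|a_k|+|b_k|))$. Hence $u_\tau(y)$ is $C^3$, with derivatives
$O(W(y))$. Shorten each $J_k$ until $\frac12\|a_k\|<\|u_\tau\|<2\|a_k\|$ on it.
The curve is then injective on the compact set $Z=\{0\}\cup\bigcup_kJ_k$.
Lemma~\ref{L:curve} yields a $C^3$ function on $(-1,1)$ whose third derivative at
$2^{-k}$ exceeds $k$ in absolute value for every $k$, which is impossible.
\end{proof}

\begin{lemma}\label{L:quadratic}
There are constants $\alpha\ge0$ and $\beta$ such that, for all $u\in U$ with
$\|u\|<\delta$,
\[
\Bigl|\Phi(u)-\alpha\int u^2-\beta\Bigl(\int u\Bigr)^2\Bigr|\le C\int|u|^3.
\]
\end{lemma}

\begin{proof}
Since $\Phi\ge0$ and $\Phi(0)=0$, Lemma~\ref{L:third} and Taylor's theorem show
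that $Q(u)=\lim_{t\to0}\Phi(tu)/t^2$ exists for all $u\in V$, and that
$|\Phi(u)-Q(u)|\le C\|u\|^3$ for $u$ as in the statement. It remains to
identify $Q$.

For $a,b\in V$, the third derivative of $\sigma\mapsto\Phi(ta+t\sigma b)/t^2$ is
$O(t)$ on bounded intervals, and hence so are its third divided differences.
Its limit $Q(a+\sigma b)$ is therefore a polynomial in $\sigma$ of degree at
most $2$. Interpolating in one coordinate at a time shows that $Q$ is a
polynomial on $V_n$. Being homogeneous of degree $2$, it is a quadratic form.

This form is symmetric in the $n-1$ coordinates, so it equals
$\alpha_n\int u^2+\beta_n(\int u)^2$. For $n\ge3$ the two coefficients are
unique, and the inclusions $V_m,V_n\subseteq V_{mn}$ show that they do not depend
on $n$. Taking $u\ne0$ with $\int u=0$ gives $\alpha\ge0$.
\end{proof}

\subsection{From histograms to estimation problems}

For $r>0$ let $w(r)=g^{-1}(\sqrt r)$. This function is continuous, equals
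$r^{1/3}-1$ for $r\ge\frac18$, and is bounded for $r\le\frac18$. For a pair
$(p,q)$ put
\[
m_1=\E_q[w(p/q)],\qquad m_2=\E_q[w(p/q)^2],\qquad m_3=\E_q[|w(p/q)|^3].
\]

\begin{lemma}\label{L:transfer}
Every pair with $m_3<\delta^3$ satisfies
\begin{equation}\label{Eq:key}
|D(p,q)-\alpha m_2-\beta m_1^2|\le Cm_3.
\end{equation}
\end{lemma}

\begin{proof}
First let $p$ and $q$ be positive histograms on a common grid in a half-open
cube $K$, such that all cells have rational $q$-mass and $p=q$ on one cell. Cut
the cells into $n$ half-open boxes of $q$-mass $1/n$, numbered so that $p=q$ on
the last. Map the $i$th box affinely onto
$(\frac{i-1}n,\frac in]\times(0,1]^{N-1}$. Outside $K$, use an affine map that
takes $K$ onto $(0,1]^N$. This bijection of $\R^N$ carries $(p,q)$ to
$(p_u,p_0)$, where $u\in U$ lists the values of $w(p/q)$ on the boxes. So
\eqref{Eq:key} is Lemma~\ref{L:quadratic}.

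Such pairs are $L^1$-dense among all pairs. Indeed, positive histograms are
dense, and on a fine grid the two extra conditions can be met by moving
arbitrarily little mass. Approximate a given pair by them, in $L^1$ and almost
everywhere. Then $D$ converges by Lemma~\ref{L:D}. Each $m_j$ converges by
\eqref{Eq:Pratt}, because its Lebesgue integrand is bounded by a constant times
$p+q$. Hence \eqref{Eq:key} holds in the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:expansion}]
By compactness of the sphere, it suffices to consider increments $v_k$ with
$t_k=|v_k|\to0$ and $v_k/t_k\to e$. Put $r_k=f_{\theta+v_k}/f_\theta$ and
$s=e\cdot\nabla_\theta\log f_\theta$, and take expectations under $f_\theta$.
Pointwise,
\[
(\sqrt{r_k}-1)/t_k\to s/2\qquad\text{and}\qquad w(r_k)/t_k\to s/3,
\]
while \eqref{Eq:regular} says that $\E[(\sqrt{r_k}-1)^2]/t_k^2\to\E[s^2]/4$.

The functions $w(r)^2$, $|w(r)|^3$ and $|w(r)-(r-1)/3|$ are bounded near $0$, are
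$O((r-1)^2)$ near $1$, and are $O(r)$ at infinity. Each is therefore at most a
constant times $(\sqrt r-1)^2$. Use \eqref{Eq:Pratt} for the first two, and
$\E[r_k-1]=0$ for the third. For the pair $(f_{\theta+v_k},f_\theta)$ this gives
\[
m_2/t_k^2\to\E[s^2]/9,\qquad m_3/t_k^2\to0,\qquad m_1=O(t_k^2).
\]
By \eqref{Eq:key}, $L(\theta+v_k,\theta)/t_k^2\to\alpha\,e^T\I_\theta e/9$. This
is \eqref{Eq:expansion} with $\gamma=2\alpha/9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
In the working reading, Theorem~\ref{T:expansion} gives
$H_L^\theta=\gamma\I_\theta$ on every elementary problem, and sensitivity forces
$\gamma>0$. The functions maximised by EIC and by WF thus differ by the constant
factor $\gamma^{-M/2}$, and have the same maximisers. In the literal reading,
the claim follows from Theorem~\ref{T:literal} below.
\end{proof}

\section{Feasibility and necessity}\label{S:feasibility}

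\subsection{Feasibility}

\begin{theorem}\label{T:feasible}
The squared Hellinger distance,
$L(\theta_1,\theta_2)=1-\int\sqrt{f_{\theta_1}f_{\theta_2}}$, satisfies the
hypotheses of Theorem~\ref{T:expansion}, with $\gamma=\frac14$.
\end{theorem}

\begin{proof}
It depends only on the two data distributions, which gives IRP and IIA. A change
of variables gives IRO. The inequality
$\int(\sqrt p-\sqrt{p'})^2\le\int|p-p'|$ gives problem continuity. On a dominated
problem the integral can be differentiated three times, with continuous
derivatives. The value of $\gamma$ is read off from \eqref{Eq:regular}.
\end{proof}

For this loss, \eqref{Eq:expansion} is the same statement as \eqref{Eq:regular}.
So condition \eqref{Eq:regular} cannot be weakened in Theorem~\ref{T:expansion}.

\subsection{The necessity of an integrability convention}

\begin{theorem}\label{T:literal}
In the literal reading, no problem continuous loss function satisfying IRP, IRO
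and IIA is smooth.
\end{theorem}

\begin{proof}
Suppose $L$ is such a smooth loss, and let $D$ be as in Lemma~\ref{L:D}. On
$(0,1]^N$ choose nonzero continuous functions $h_1,h_2,\dots$ with disjoint
supports, with $\int h_k=0$ and $|h_k|\le\frac12$. For $k>M$, continuity gives
$D(1+th_1+h_k,1)\to D(1+h_k,1)>0$ as $t\to0$. We can therefore choose
$t_k\in(0,1)$ with $t_{k+1}<t_k/2$ and $D(1+t_kh_1+h_k,1)\ge t_k$. With $\rho$ as
in \eqref{Eq:glue}, taking values in $[0,1]$, and with a uniform prior on
$(-1,1)^M$, let
\[
f_\theta=1+\sum_{j=1}^M\theta(j)h_j+\sum_{k>M}\rho\bigl(\theta(1)/t_k-1\bigr)h_k.
\]
The first sum makes these positive densities distinct. For each fixed $x$, and
for each fixed $\theta$, the second sum has at most one nonzero term. So the
problem is elementary in the literal reading. The function $t\mapsto L(te_1,0)$
is then differentiable, nonnegative and zero at $0$, and hence is $o(t)$. This
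contradicts $L(t_ke_1,0)\ge t_k$.
\end{proof}

Theorem~\ref{T:main} therefore holds vacuously in the literal reading, and the
feasibility claim of \citet[Theorem~4.3]{Brand2024} needs an integrability
convention. The argument of Section~\ref{S:main} does not exploit this defect, as
Theorem~\ref{T:feasible} shows.

\subsection{The necessity of curves}

When $M=1$, smoothness along lines cannot replace the curve in
Lemma~\ref{L:third}. The loss
\[
D(p,q)=\Bigl(\int\frac{(p-q)^4}{(p+q)^3}\Bigr)^{1/2}
\]
is problem continuous and satisfies the three axioms. Along every line
$p=q(1+ts)$, with $s$ bounded and $\E_q[s]=0$, it is smooth in $t$. Yet its second
derivative at $t=0$ is proportional to $(\E_q[s^4])^{1/2}$, rather than to the
Fisher information $\E_q[s^2]$.

\section{Conclusions and future work}\label{S:conclusion}

Brand's characterisation of WF on continuous problems follows, in all dimensions
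$M$ and $N$, from the single inequality \eqref{Eq:key}. Smoothness supplies its
error term, permutation symmetry supplies its main term, and problem continuity
extends it from histograms to arbitrary densities.

We have not treated the companion result for discrete observations
\citep[Theorem~3.6]{Brand2024}, in which a fourth axiom takes the place of problem
continuity. It would be interesting to know whether that axiom leads to
\eqref{Eq:key} equally directly.

\begin{thebibliography}{99}

\bibitem[Ay et~al.(2015)]{AJLS2015}
Ay, N., Jost, J., L\^e, H.~V. and Schwachh\"ofer, L. (2015).
Information geometry and sufficient statistics.
\emph{Probability Theory and Related Fields}, 162, 327--364.

\bibitem[Bauer et~al.(2016)]{BBM2016}
Bauer, M., Bruveris, M. and Michor, P.~W. (2016).
Uniqueness of the Fisher--Rao metric on the space of smooth densities.
\emph{Bulletin of the London Mathematical Society}, 48, 499--506.

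\bibitem[Boman(1967)]{Boman1967}
Boman, J. (1967).
Differentiability of a function and of its compositions with functions of one
variable. \emph{Mathematica Scandinavica}, 20, 249--268.

\bibitem[Brand(2018)]{Brand2018}
Brand, M. (2018).
Risk-averse estimation, an axiomatic approach to inference, and Wallace-Freeman
without MML. arXiv:1806.10736.

\bibitem[Brand(2024)]{Brand2024}
Brand, M. (2024).
An axiomatisation of error intolerant estimation. arXiv:2406.02031.

\bibitem[Campbell(1986)]{Campbell1986}
Campbell, L.~L. (1986).
An extended \v{C}encov characterization of the information metric.
\emph{Proceedings of the American Mathematical Society}, 98, 135--141.

\bibitem[\v{C}encov(1982)]{Cencov1982}
\v{C}encov, N.~N. (1982).
\emph{Statistical Decision Rules and Optimal Inference}.
American Mathematical Society.

\bibitem[Dowty(2018)]{Dowty2018}
Dowty, J.~G. (2018).
Chentsov's theorem for exponential families.
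\emph{Information Geometry}, 1, 117--135.

\bibitem[Jermyn(2005)]{Jermyn2005}
Jermyn, I.~H. (2005).
Invariant Bayesian estimation on manifolds.
\emph{Annals of Statistics}, 33, 583--605.

\bibitem[Kriegl and Michor(1997)]{KM1997}
Kriegl, A. and Michor, P.~W. (1997).
\emph{The Convenient Setting of Global Analysis}.
American Mathematical Society.

\bibitem[Pratt(1960)]{Pratt1960}
Pratt, J.~W. (1960).
On interchanging limits and integrals.
\emph{Annals of Mathematical Statistics}, 31, 74--77.

\bibitem[van~der Vaart(1998)]{vdV1998}
van~der Vaart, A.~W. (1998).
\emph{Asymptotic Statistics}. Cambridge University Press.

\bibitem[Wallace and Freeman(1987)]{WF1987}
Wallace, C.~S. and Freeman, P.~R. (1987).
Estimation and inference by compact coding.
\emph{Journal of the Royal Statistical Society, Series B}, 49, 240--265.

\end{thebibliography}

\end{document}
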